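\documentclass[leqno,11pt]{amsart}
\usepackage[top=25mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\ind}[1]{{\mathds{1}_{{#1}}}}

\begin{document}

\title[Variation of the centered maximal operator]{Variation of the one-dimensional centered maximal \\ operator on arbitrary functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
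We prove that the centered Hardy--Littlewood maximal operator $M$ on $\RR$ satisfies
\[
\Var(Mf)\le (1+\log 4)\,\Var(f)-\frac12\big||f(\infty)|-|f(-\infty)|\big|
\]
for every function of bounded variation. The constant $1+\log 4<2.39$ replaces Kurka's $240004$. We obtain the conjectured constant $1$ for functions made of any number of unimodal pieces separated by zeros, which extends theorems of Bilz and Weigt and of Hagelstein, Kosz, and Stempak, and for functions made of two unimodal pieces with no separation at all. The same results hold on $\ZZ$. Whether the constant $1$ works for all functions remains open.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The regularity theory of maximal operators goes back to Kinnunen \cite{Ki}, who showed that the Hardy--Littlewood operator is bounded on $W^{1,p}(\RR^n)$ for $p>1$. At the endpoint $p=1$ the natural quantity to estimate is the variation. On the line the uncentered operator is well understood: after the work of Tanaka \cite{Ta}, Aldaz and P\'erez L\'azaro \cite{AP} proved that it does not increase the variation, and Ramos \cite{Ra} extended this to a range of nontangential operators. These proofs use that the maximal function touches the original function at its local maxima.

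The centered operator $M$ lacks this property. Kurka \cite{Ku} nevertheless established
\begin{equation} \label{eq:Kurka}
\Var(Mf)\le C\,\Var(f), \qquad f\in\BV(\RR),
\end{equation}
with $C=240004$, and Temur \cite{Te} adapted the argument to $\ZZ$. To our knowledge Kurka's constant has not been lowered since; it is the one quoted in the recent paper of Carneiro and Weigt \cite{CW}. The expected value is $C=1$, see \cite{BCHP,Ku}, and Hagelstein, Kosz, and Stempak \cite{HKS} proposed a more precise statement.

\begin{conjecture}[\cite{HKS}] \label{conj}
Every $f\in\BV(\RR)$ satisfies
\begin{equation} \label{eq:conj}
\Var(Mf)\le\Var(f)-\frac12\big||f(\infty)|-|f(-\infty)|\big|.
\end{equation}
\end{conjecture}

Sharp bounds are known only in special situations. Madrid \cite{Ma} proved $\Var(MF)\le2\|F\|_{\ell^1(\ZZ)}$. Bilz and Weigt \cite{BW} obtained $C=1$ for nonnegative $f$ such that $f(x)\in\{0,Mf(x)\}$ almost everywhere, and in particular for indicator functions; the latter case was extended to general convolution kernels in \cite{CW}. In \cite[Theorem~1.1]{HKS}, inequality \eqref{eq:conj} was proved for step functions in which zero and nonzero values alternate.

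Let $\KK$ stand for $\RR$ or $\ZZ$. The variation of $f\colon\KK\to\CC$ is
\[
\Var(f)\coloneqq\sup\Big\{\sum_{j=1}^n|f(x_j)-f(x_{j-1})| : n\ge1,\ x_0<\dots<x_n \text{ in } \KK\Big\},
\]
and $\BV(\KK)$ consists of the functions for which it is finite. Such functions are bounded and have limits $f(\pm\infty)$. By $\|f\|_\infty$ we mean the norm of $L^\infty(\RR)$ or $\ell^\infty(\ZZ)$. The centered maximal functions of $f\in\BV(\RR)$ and $F\in\BV(\ZZ)$ are
\[
Mf(x)\coloneqq\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f|
\quad\text{and}\quad
MF(n)\coloneqq\sup_{m\ge0}\frac1{2m+1}\sum_{k=n-m}^{n+m}|F(k)|.
\]

Our first main result needs no structural assumption on the function.

\begin{theorem} \label{T1}
Let $f\in\BV(\KK)$, $a\coloneqq|f(-\infty)|$, and $b\coloneqq|f(\infty)|$. Then
\begin{equation} \label{eq:T1}
\Var(Mf)\le\Var(f)-\frac12|a-b|+(\log4)\big(\Var(f)+a+b-2\|f\|_\infty\big).
\end{equation}
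In particular,
\[
\Var(Mf)\le(1+\log4)\,\Var(f)-\frac12|a-b|.
\]
\end{theorem}

Thus the best constant in \eqref{eq:Kurka} lies between $1$ and $1+\log4=2.386\ldots$. For continuous $f\ge0$ the last bracket in \eqref{eq:T1} is twice the total depth of the valleys of $f$; see the proof of Lemma~\ref{L:Z}.

Our second main result removes the last term of \eqref{eq:T1} for two classes of functions. We call a real function $g$ \emph{unimodal} on an interval $J\subseteq\KK$ if $g(y)\ge\min\{g(x),g(z)\}$ whenever $x<y<z$ belong to $J$. Monotone functions and concave functions are examples.

\begin{theorem} \label{T2}
Let $f\in\BV(\KK)$ satisfy one of the following conditions:
\begin{enumerate}[label={\rm(\roman*)}]
\item $|f|$ is unimodal on every interval on which $|f|>\inf_\KK|f|$;
\item $\KK$ is the union of two intervals on each of which $|f|$ is unimodal.
\end{enumerate}
Then \eqref{eq:conj} holds.
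\end{theorem}

Condition (i) allows infinitely many pieces of arbitrary unimodal shape, and the gaps between them may be single points. It covers \cite[Theorem~1.1]{HKS} as well as the inequalities in \cite[Theorems~1.2 and~1.4]{BW}. Condition (ii) covers the example given in \cite[Section~4]{HKS} as an obstacle to the method of that paper. Details are in Section~\ref{S5}. We do not settle Conjecture~\ref{conj} in general.

The proof of Theorem~\ref{T1} rests on a dichotomy. If $Mf$ increases at $x$, then $f$ is large at the right endpoint of an optimal interval. Either $f$ is equally large not far to the left of $x$, and then the slope of $Mf$ is controlled by the valley containing $x$; or it is not, and then $Mf$ can fall only slowly until it meets a rising part of $f$. Large values on both sides of a point are also exploited in \cite{Ku}, and for a single interval on which $f$ vanishes the radii reaching one side and both sides are treated separately in \cite[Section~2]{BW}. We make such a distinction at all heights at once, and this replaces the decomposition into scales used in \cite{Ku}. The proof of Theorem~\ref{T2} combines a description of local maxima in the spirit of \cite[Lemma~3.1]{HKS} with a level-dependent version of the telescoping estimate \cite[Lemma~2.1]{CW}.

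In what follows, $A_rf(x)\coloneqq\frac1{2r}\int_{x-r}^{x+r}f$, $t_\pm\coloneqq\max\{\pm t,0\}$, and $1/\infty\coloneqq0$. The Lebesgue measure of a set $E$ is $|E|$ and its cardinality is $\#E$.

\section{Reductions} \label{S2}

It is enough to prove both theorems for $\KK=\RR$, by the extension procedure of \cite{BW,HKS}. Indeed, given $F\in\BV(\ZZ)$, put $f\coloneqq\sum_nF(n)\ind{[n-1/2,n+1/2)}$. This preserves the variation, the supremum norm, the limits at $\pm\infty$, and conditions (i) and (ii). For $n\in\ZZ$ the average $A_r|f|(n)$ is constant for $r\le\frac12$ and monotone in $r$ between consecutive points of $\ZZ+\frac12$. Hence $Mf(n)=MF(n)$ and $\Var(MF)\le\Var(Mf)$. Since $\Var(|f|)\le\Var(f)$, we may also assume $f\ge0$.

We call a continuous $h\colon\RR\to[0,\infty)$ \emph{polygonal} if there are $\xi<\xi'$ such that $h$ is constant on $(-\infty,\xi]$ and on $[\xi',\infty)$, while its graph over $[\xi,\xi']$ consists of finitely many nonhorizontal segments, the first one rising and the last one falling. The points of strict local maximum of $h$ are its \emph{peaks}, and $\Sigma(h)$ is the sum of the values of $h$ at all peaks.

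\begin{lemma} \label{L:approx}
Let $f\in\BV(\RR)$ be nonnegative, $X\subset\RR$ finite, and $\varepsilon>0$. There is a polygonal $h$ such that $|Mh-Mf|\le\varepsilon$ on $X$, $\Var(h)\le\Var(f)+\varepsilon$, and $h(\pm\infty)$, $\|h\|_\infty$ differ from $f(\pm\infty)$, $\|f\|_\infty$ by at most $\varepsilon$. Moreover, $h$ can be chosen so that:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $f$ is unimodal on every interval on which it is positive, then
\[
2\Sigma(h)\le\Var(f)+f(-\infty)+f(\infty)+\varepsilon;
\]
\item if $f$ satisfies condition {\rm(ii)} of Theorem~\ref{T2}, then $h$ has at most two peaks.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ has one-sided limits everywhere and at $\pm\infty$, there are $t_1<\dots<t_N$ such that $f$ oscillates by at most $\varepsilon/3$ on each of the consecutive components $J_0,\dots,J_N$ of $\RR\setminus\{t_1,\dots,t_N\}$. Put $w_j\coloneqq\inf_{J_j}f$ and consider
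\[
w\coloneqq(w_0,\dots,w_N),\qquad \tilde w\coloneqq(w_0,f(t_1),w_1,\dots,f(t_N),w_N).
\]
Both sequences are limits of sequences of values of $f$ at increasing points. Hence their variations do not exceed $\Var(f)$, and in case (b) the sequence $w$ splits into at most two unimodal blocks. In case (a), a block of positive terms of $\tilde w$ comes from an interval on which $f>0$, so it is unimodal. Therefore $\tilde w$, and with it the subsequence $w$, splits into unimodal blocks whose maxima add up to at most
\[
\tfrac12\big(w_0+\Var(\tilde w)+w_N\big)\le\tfrac12\big(f(-\infty)+\Var(f)+f(\infty)\big).
\]

The step function $s\coloneqq\sum_jw_j\ind{J_j}$ satisfies $\|s-f\|_\infty\le\varepsilon/3$, so $|Ms-Mf|\le\varepsilon/3$. The kernel of $A_rA_\delta$ is even, nonincreasing on $(0,\infty)$, and of integral one, which gives $M(A_\delta s)\le Ms$. Also $A_rA_\delta s\to A_rs$ pointwise as $\delta\to0$. Thus $M(A_\delta s)\to Ms$ pointwise. Fix $\delta$ so small that the difference is at most $\varepsilon/3$ on $X$ and the intervals $[t_j-\delta,t_j+\delta]$ are disjoint. The graph of $A_\delta s$ then consists of horizontal pieces at the heights $w_0,\dots,w_N$ joined by segments.

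It remains to add a small positive constant, to tilt the bounded horizontal pieces lying inside monotone stretches, to break those at local extrema into two slightly slanted segments, and to put a small tent at the end of an unbounded horizontal piece where the definition requires it. We obtain a polygonal $h$ as close to $A_\delta s$ as we wish, uniformly and in variation. It has one peak, of almost the same height, for each local maximum of $w$, where equal neighboring terms are merged and the end terms are taken into account. A unimodal block meets at most one such local maximum, so (a) and (b) follow.
\end{proof}

For the next two sections we fix a polygonal function $f$ and write
\[
a\coloneqq f(-\infty),\qquad b\coloneqq f(\infty),\qquad c\coloneqq\frac{a+b}2,\qquad u\coloneqq Mf,\qquad g\coloneqq\max\{f,c\}.
\]
The function $u$ is Lipschitz, being a supremum of averages of translates of $f$. Since $A_rf(x)$ tends to $f(x)$ as $r\to0$ and to $c$ as $r\to\infty$, we have $u\ge g$. Moreover,
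\begin{equation} \label{eq:g}
\Var(g)=\Var(f)-\Var(\min\{f,c\})\le\Var(f)-\frac12|a-b|.
\end{equation}
We shall use the following form of the standard formula for the derivative of a maximal function, cf.~\cite{Lu}.

\begin{lemma} \label{L:tangent}
If $u(x)>g(x)$, then $u(x)=A_rf(x)$ for some $r>0$. For every such $r$ we have $f(x\pm r)=u(x)\pm ru'(x)$ if $u$ is differentiable at $x$, and $f(x\pm r)=u(x)$ if $u$ has a local maximum at $x$.
\end{lemma}

\begin{proof}
The supremum is attained because $u(x)$ exceeds the limits of $A_rf(x)$ at $r=0$ and $r=\infty$. At an optimal radius $\partial_rA_rf(x)=0$, that is, $f(x+r)+f(x-r)=2u(x)$. Since $A_rf\le u$ with equality at $x$, the derivative $(A_rf)'(x)=(f(x+r)-f(x-r))/(2r)$ equals $u'(x)$ in the first case and $0$ in the second.
\end{proof}

\section{Proof of Theorem~\ref{T1}} \label{S3}

For $x\in\RR$ and $s>0$ define
\[
L(x,s)\coloneqq\max_{[x-s,x]}f,\qquad R(x,s)\coloneqq\max_{[x,x+s]}f,\qquad H(x,s)\coloneqq\min\{L(x,s),R(x,s)\}-f(x).
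\]
These functions are continuous, nonnegative, and nondecreasing in $s$, and $H(x,s)/s$ is bounded by the Lipschitz constant of $f$. One may think of $H(x,s)$ as the depth at $x$ of the valley that is visible within distance $s$. Put
\[
Z(x)\coloneqq\int_0^\infty H(x,s)\,\frac{ds}{s^2},
\]
and let $Z^+(x)$ and $Z^-(x)$ be the same integral restricted to $\{s:R(x,s)>L(x,s)\}$ and to $\{s:L(x,s)>R(x,s)\}$, respectively. Then $Z^++Z^-\le Z$. The integral of $Z$ can be computed exactly.

\begin{lemma} \label{L:Z}
We have $\int_\RR Z=(\log2)\big(\Var(f)+a+b-2\|f\|_\infty\big)$.
\end{lemma}

\begin{proof}
The number $H(x,s)$ is the measure of the set of levels $\mu\in(0,\|f\|_\infty)$ such that
\[
f(x)<\mu\le\min\{L(x,s),R(x,s)\}.
\]
This condition says precisely that $x$ lies in a bounded component $(\alpha,\beta)$ of $\{f<\mu\}$ and that $s\ge\max\{x-\alpha,\beta-x\}$. Let $N(\mu)$ be the number of such components. Since
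\[
\int_\alpha^\beta\frac{dx}{\max\{x-\alpha,\beta-x\}}=2\log2,
\]
Tonelli's theorem gives $\int_\RR Z=2\log2\int_0^{\|f\|_\infty}N(\mu)\,d\mu$. For all but finitely many $\mu\in(0,\|f\|_\infty)$ the equation $f=\mu$ has exactly $2N(\mu)+\ind{\{\mu>a\}}+\ind{\{\mu>b\}}$ solutions. Integration in $\mu$ yields
\[
\Var(f)=2\int_0^{\|f\|_\infty}N(\mu)\,d\mu+2\|f\|_\infty-a-b. \qedhere
\]
\end{proof}

We now introduce a parameter $\tau\in(0,1)$ that measures how one-sided a large value of $f$ is. Let $S_\tau$ be the set of all $x\in\RR$ such that either $u(x)=g(x)$, or there is $r>0$ with
\begin{equation} \label{eq:S}
u(x)=A_rf(x)\quad\text{and}\quad f(x+r)>\max\{u(x),L(x,r/\tau)\}.
\end{equation}
Further, with $\sup\emptyset\coloneqq0$, let
\[
Z_\tau(x)\coloneqq\sup\Big\{\frac{H(x,r)}r : r>0,\ R(x,r)>L(x,r/\tau)\Big\}.
\]
The set $\{(x,\tau):x\in S_\tau\}$ is $\sigma$-compact, and $Z_\tau(x)$ is bounded and lower semicontinuous in $(x,\tau)$. In particular, both are Borel measurable.

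\begin{lemma} \label{L:average}
For every $x\in\RR$ we have $\int_0^1Z_\tau(x)\,d\tau\le Z^+(x)$.
\end{lemma}

\begin{proof}
We suppress $x$ in the notation. Let $(s_0,s_1)$, where $s_1\le\infty$, be a component of the open set $\Omega\coloneqq\{s>0:R(s)>L(s)\}$. For $\eta>0$ the set $\{s\in(s_0,s_1):H(s)>\eta\}$ has the form $(\sigma(\eta),s_1)$ with $0<\sigma(\eta)\le s_1$. Define
\[
Y(\tau)\coloneqq\int_0^\infty\frac{\ind{\{\sigma(\eta)<\tau s_1\}}}{\sigma(\eta)}\,d\eta.
\]
Then
\[
\int_0^1Y(\tau)\,d\tau=\int_0^\infty\Big(\frac1{\sigma(\eta)}-\frac1{s_1}\Big)\,d\eta=\int_{s_0}^{s_1}H(s)\,\frac{ds}{s^2}.
\]
So it suffices to bound $Z_\tau$ by the sum of the numbers $Y(\tau)$ over all components of $\Omega$.

Suppose $R(r)>L(r/\tau)$. By monotonicity, $[r,r/\tau]$ is contained in $\Omega$, hence in one component $(s_0,s_1)$. For this component and $0<\eta<H(r)$ we have $\sigma(\eta)<r<\tau s_1$. Consequently $Y(\tau)\ge H(r)/r$.
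\end{proof}

The next lemma is the dichotomy mentioned in Section~\ref{S1}.

\begin{lemma} \label{L:slope}
If $u'(x)$ exists and is positive, then
\[
u'(x)\le Z(x)+u'(x)\int_0^1\ind{S_\tau}(x)\,d\tau.
\]
\end{lemma}

\begin{proof}
This is trivial if $u(x)=g(x)$. Otherwise Lemma~\ref{L:tangent} gives $r>0$ with $u(x)=A_rf(x)$ and $f(x+r)=u(x)+ru'(x)>u(x)$. Let
\[
\rho\coloneqq\inf\{s\ge r:L(x,s)\ge f(x+r)\}\in[r,\infty].
\]
If $r/\rho<\tau<1$, then $r<r/\tau<\rho$ and \eqref{eq:S} holds. Hence the integral in the statement is at least $1-r/\rho$, and we only need $Z(x)\ge ru'(x)/\rho$. We may assume $\rho<\infty$. For $s\ge\rho$ both $L(x,s)$ and $R(x,s)$ are at least $f(x+r)$, so that
\[
H(x,s)\ge f(x+r)-f(x)\ge ru'(x).
\]
Integrating against $s^{-2}\,ds$ over $(\rho,\infty)$ finishes the proof.
\end{proof}

To estimate the increase of $u$ on $S_\tau$ we count crossings of levels. Recall the area formula: if $G\colon\RR\to\RR$ is Lipschitz and $E\subseteq\RR$ is measurable, then $\int_E|G'|=\int_\RR\#\{x\in E:G(x)=\lambda\}\,d\lambda$. It implies that for almost every $\lambda$ the derivative $G'$ exists and is nonzero at each point of $\{G=\lambda\}$.

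\begin{lemma} \label{L:cross}
Let $U\ge G$ be Lipschitz functions on $\RR$ and let $S\subseteq\RR$ be measurable. Suppose that for each $x\in S$ there is $x^*\ge x$ such that $G(x^*)\ge U(x)$ and $U\ge U(x)$ on $[x,x^*]$. Then
\[
\int_S(U')_+\le\int_\RR(G')_+.
\]
\end{lemma}

\begin{proof}
We may assume that $U'$ exists and is positive on $S$. Take $\lambda$ such that $G'$ exists and is nonzero on $\{G=\lambda\}$, and let $x_1<\dots<x_n$ be points of $S$ at which $U=\lambda$. Since $U<\lambda$ immediately to the left of each $x_j$, we have $x_{j-1}^*<x_j$ for $j\ge2$. We can therefore choose $y_j<x_j$ so that the intervals $[y_j,x_j^*]$ are disjoint and $G(y_j)\le U(y_j)<\lambda\le G(x_j^*)$. At the first point of $[y_j,x_j^*]$ where $G=\lambda$ we have $G'>0$. Thus
\[
\#\{x\in S:U(x)=\lambda\}\le\#\{x\in\RR:G(x)=\lambda,\ G'(x)>0\}
\]
for almost every $\lambda$, and the area formula gives the claim.
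\end{proof}

The key point is that Lemma~\ref{L:cross} applies to $u$ and $g$ once a primitive of $Z_\tau$ is added to both.

\begin{lemma} \label{L:key}
For every $\tau\in(0,1)$ we have
\[
\int_{S_\tau}(u')_+\le\int_\RR(g')_++\int_\RR Z_\tau.
\]
\end{lemma}

\begin{proof}
Let $W(t)\coloneqq\int_0^tZ_\tau$, $U\coloneqq u+W$, and $G\coloneqq g+W$. The function $W$ is Lipschitz and nondecreasing, and almost everywhere $(u')_+\le(U')_+$ and $(G')_+\le(g')_++Z_\tau$. So it is enough to verify the assumption of Lemma~\ref{L:cross} for $S=S_\tau$.

If $u(x)=g(x)$, we take $x^*=x$. Suppose then that $u(x)>g(x)$ and that $r$ satisfies \eqref{eq:S}. Put $y\coloneqq x+r$ and $\lambda\coloneqq U(x)$, and let $z$ be the first point of $(x,y]$ at which $f(z)=f(y)$. By \eqref{eq:S},
\begin{equation} \label{eq:below}
f<f(y)\quad\text{on }[x-r/\tau,z).
\end{equation}
We have $G(x)<\lambda$ and $G(z)\ge f(y)+W(x)>\lambda$. Let $x^*$ be the first point of $(x,z)$ at which $G=\lambda$. It remains to show that $U\ge\lambda$ on $[x,x^*]$.

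For $t\in[x,x^*]$ consider
\[
\varphi(t)\coloneqq A_{y-t}f(t)=\frac1{2(y-t)}\int_{2t-y}^yf
\quad\text{and}\quad
\psi(t)\coloneqq\lambda-W(t).
\]
Then $\varphi\le u$ and $\varphi(x)=u(x)=\psi(x)$, while $\psi\ge g\ge f$ by the choice of $x^*$. The interval $[t-(y-t)/\tau,t]$ is contained in $[x-r/\tau,z)$, so \eqref{eq:below} gives
\[
L(t,y-t)\le L\big(t,(y-t)/\tau\big)<f(y)\le R(t,y-t).
\]
Hence the radius $y-t$ takes part in the supremum defining $Z_\tau(t)$, and
\[
f(2t-y)\le L(t,y-t)=f(t)+H(t,y-t)\le\psi(t)+(y-t)Z_\tau(t).
\]
It follows that for almost every $t\in[x,x^*]$,
\[
\frac{d}{dt}\Big[(y-t)\big(\varphi(t)-\psi(t)\big)\Big]=-f(2t-y)+\psi(t)+(y-t)Z_\tau(t)\ge0.
\]
The expression in square brackets is Lipschitz and vanishes at $t=x$. Therefore $u\ge\varphi\ge\psi$ on $[x,x^*]$, which means that $U\ge\lambda$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
First let $f$ be polygonal. We integrate the inequality of Lemma~\ref{L:slope} over $\{u'>0\}$ and apply Lemmas~\ref{L:key} and~\ref{L:average}, obtaining
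\[
\int_\RR(u')_+\le\int_{\{u'>0\}}Z+\int_0^1\Big(\int_{S_\tau}(u')_+\Big)\,d\tau\le\int_{\{u'>0\}}Z+\int_\RR(g')_++\int_\RR Z^+.
\]
The same estimate for the reflected function $x\mapsto f(-x)$ reads
\[
\int_\RR(u')_-\le\int_{\{u'<0\}}Z+\int_\RR(g')_-+\int_\RR Z^-.
\]
Adding the two and using $Z^++Z^-\le Z$, we get
\[
\Var(u)\le\Var(g)+2\int_\RR Z.
\]
By \eqref{eq:g} and Lemma~\ref{L:Z}, this gives \eqref{eq:T1}.

Now let $f\in\BV(\RR)$ be nonnegative and let $X\subset\RR$ be finite. Applying \eqref{eq:T1} to the function $h$ from Lemma~\ref{L:approx} and letting $\varepsilon\to0$, we bound the variation of $Mf$ over $X$ by the right-hand side of \eqref{eq:T1}. We conclude by taking the supremum over $X$. The second inequality of the theorem follows from $a+b\le2\|f\|_\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T2}} \label{S4}

We return to a fixed polygonal $f$, with $\xi<\xi'$ as in the definition. The function $(x,r)\mapsto A_rf(x)$ is semialgebraic, and by the Tarski--Seidenberg theorem so is $u$. Consequently $\RR$ splits into finitely many intervals on which $u$ is monotone; see \cite[Chapters~2 and~3]{vdD}.

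Since $f$ differs from $a\ind{(-\infty,0)}+b\ind{[0,\infty)}$ by a bounded function with compact support, we have $u(-\infty)=\max\{a,c\}$ and $u(\infty)=\max\{b,c\}$. Both limits are smaller than $\max u=\|f\|_\infty$. The first nonconstant monotone piece of $u$ is a rising one. Indeed, if $a\le c$, then $u\ge u(-\infty)$ everywhere; if $a>c$, then $u\ge f\ge a$ up to the first peak, at which $u>a$. In the same way the last nonconstant piece is a falling one. Thus there are points
\[
x_1<y_1<x_2<\dots<y_{n-1}<x_n,\qquad n\ge1,
\]
that cut $\RR$ into intervals on which $u$ is nonconstant and alternately nondecreasing and nonincreasing, with local maxima at the points $x_i$. As $u(-\infty)+u(\infty)=a+b+\frac12|a-b|$, we obtain
\begin{equation} \label{eq:split}
\Var(u)=2T-a-b-\frac12|a-b|,\qquad\text{where}\quad T\coloneqq\sum_{i=1}^nu(x_i)-\sum_{i=1}^{n-1}u(y_i).
\end{equation}

\begin{lemma} \label{L:max}
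Let $x\in\{x_1,\dots,x_n\}$ and $\lambda\coloneqq u(x)$. Then one of the following holds:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $x$ is a peak and $f(x)=\lambda$;
\item there is $r>0$ such that $x\pm r\in(\xi,\xi')$ and $A_rf(x)=f(x\pm r)=\lambda>f(x)$, and there are peaks $p\in(x-r,x)$ and $q\in(x,x+r)$ with $f(p),f(q)>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ takes values smaller than $\lambda$ on both sides of $x$; in particular $\lambda>c$. Suppose $f(x)=\lambda$. Then $f$ has a local maximum at $x$, because $f\le u$. If $x\le\xi$ or $x\ge\xi'$, then $u\ge f=\lambda$ on a half-line with endpoint $x$, which is impossible. So $x$ is a peak.

Suppose $f(x)<\lambda$. Lemma~\ref{L:tangent} gives $r>0$ with $A_rf(x)=f(x\pm r)=\lambda$. Let $y\coloneqq x+r$. Then $y>\xi$, since $f(y)\ne f(x)$. If $y\ge\xi'$, then $f$ has average $\lambda$ over $[x-r,s]$ for all $s\ge y$, so $u\ge\lambda$ on $[x,\infty)$, which is again impossible. Hence $y\in(\xi,\xi')$. For $s<y$ close to $y$ the average of $f$ over $[x-r,s]$ is at most $\lambda$, as $u$ has a local maximum at $x$. Thus $\int_s^y(f-\lambda)\ge0$. Since $f$ is linear and nonconstant immediately to the left of $y$, it exceeds $\lambda$ there. The maximum of $f$ over $[x,y]$ is therefore larger than $\lambda$ and is attained at a peak $q\in(x,y)$. The argument for $x-r$ and $p$ is symmetric.
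\end{proof}

In case (1) we put $r\coloneqq0$ and $p\coloneqq q\coloneqq x$. In both cases
\begin{equation} \label{eq:enlarge}
r\big(u(x)-u(t)\big)\le|x-t|\,u(t),\qquad t\in\RR,
\end{equation}
because $f\ge0$ and the interval with center $t$ and radius $r+|x-t|$ contains $[x-r,x+r]$; cf.~\cite[Lemma~2.2]{BW}.

\begin{proposition} \label{P:peaks}
We have $T\le\Sigma(f)$.
\end{proposition}

\begin{proof}
For $0<\mu\le\|f\|_\infty$ let $P_\mu$ be the nonempty set of peaks at which $f\ge\mu$, so that $\int_0^{\|f\|_\infty}\#P_\mu\,d\mu=\Sigma(f)$. Let $\kappa_\mu\colon\RR\to[1,\#P_\mu]$ be the continuous function that equals $k$ at the $k$th point of $P_\mu$ from the left, is linear between consecutive points of $P_\mu$, and is constant on the two remaining half-lines. Define
\[
\nu_\mu(t)\coloneqq
\begin{cases}
\kappa_\mu(t)&\text{if }\mu\le u(t),\\
\frac12+\#\big(P_\mu\cap(-\infty,t)\big)&\text{if }\mu>u(t),
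\end{cases}
\qquad\text{and}\qquad
\Theta(t)\coloneqq\int_0^{\|f\|_\infty}\nu_\mu(t)\,d\mu.
\]
We claim that for $1\le i\le n-1$,
\begin{equation} \label{eq:Theta}
\Theta(x_{i+1})-\Theta(y_i)\ge\frac{u(x_{i+1})-u(y_i)}2
\quad\text{and}\quad
\Theta(y_i)-\Theta(x_i)\ge\frac{u(x_i)-u(y_i)}2.
\end{equation}
Reversing the orientation of $\RR$ replaces $\nu_\mu$ by $\#P_\mu+1-\nu_\mu$, since $t\notin P_\mu$ when $\mu>u(t)$. So it suffices to prove the first inequality.

Write $y\coloneqq y_i$ and $x\coloneqq x_{i+1}$, and let $r$ and $q$ be associated with $x$ as above. If $\mu\le u(y)$ or $\mu>u(x)$, then clearly $\nu_\mu(x)\ge\nu_\mu(y)$. Let $u(y)<\mu\le u(x)$ and $k\coloneqq\#(P_\mu\cap(-\infty,y))$. Then $\nu_\mu(y)=k+\frac12$ and $\nu_\mu(x)=\kappa_\mu(x)$. If $k=0$ or $P_\mu$ meets $[y,x]$, then $\kappa_\mu(x)\ge k+1$ and $\nu_\mu(x)-\nu_\mu(y)\ge\frac12$. Otherwise we call $\mu$ \emph{exceptional}. In that case, since $q\in P_\mu$, there are consecutive points $p_\mu,q_\mu$ of $P_\mu$ with $p_\mu<y<x<q_\mu\le q\le x+r$, and
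\[
\nu_\mu(x)-\nu_\mu(y)=\frac12-\frac{q_\mu-x}{q_\mu-p_\mu}\ge\frac12-\frac r{q_\mu-p_\mu}.
\]
If no level is exceptional, we are done. If some are, choose an exceptional $\mu_0$ for which $\ell\coloneqq q_{\mu_0}-p_{\mu_0}$ is smallest. For $\mu\le u(y)$ we have $P_\mu\supseteq P_{\mu_0}$, so $\kappa_\mu$ has slope at least $1/\ell$ on $[y,x]$. Therefore
\[
\Theta(x)-\Theta(y)\ge\big(u(x)-u(y)\big)\Big(\frac12-\frac r\ell\Big)+u(y)\,\frac{x-y}\ell\ge\frac{u(x)-u(y)}2
\]
by \eqref{eq:enlarge}. This proves \eqref{eq:Theta}.

Summing \eqref{eq:Theta} over $i$ gives $\Theta(x_n)-\Theta(x_1)\ge T-\frac12u(x_1)-\frac12u(x_n)$. On the other hand, directly from the definition,
\[
\Theta(x_1)\ge\frac{\|f\|_\infty+u(x_1)}2
\quad\text{and}\quad
\Theta(x_n)\le\Sigma(f)+\frac{\|f\|_\infty-u(x_n)}2.
\]
Together these inequalities yield $T\le\Sigma(f)$.
\end{proof}

When there are only two peaks, the height of the valley between them can be subtracted.

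\begin{proposition} \label{P:two}
Suppose that $f$ has exactly two peaks $p<q$, and let $v\coloneqq\min_{[p,q]}f$. Then $T\le f(p)+f(q)-v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:max}, all the points $x_i$ lie in $[p,q]$. Hence so do the points $y_i$, and $u(y_i)\ge v$.

Suppose that $x_i$ falls under case (2) of Lemma~\ref{L:max}, and write $\lambda\coloneqq u(x_i)$ and $I=[\alpha,\beta]\coloneqq[x_i-r,x_i+r]$. Then $\alpha\in(\xi,p)$, $\beta\in(q,\xi')$, and $f(\alpha)=f(\beta)=\lambda$. As $f$ is nondecreasing on $(-\infty,p]$ and nonincreasing on $[q,\infty)$, every bounded interval $J\supseteq[p,q]$ satisfies $\int_J(f-\lambda)\le\int_I(f-\lambda)=0$. So $\lambda$ is the largest average of $f$ over such intervals. This determines $\lambda$, and then $\alpha$ and $\beta$, because $f$ is strictly monotone on $(\xi,p)$ and on $(q,\xi')$. Thus case (2) occurs at most once and $n\le3$.

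If $n=1$, then $T\le\max\{f(p),f(q)\}\le f(p)+f(q)-v$. If $n\ge2$, then $x_1<q$ and $x_n>p$, so Lemma~\ref{L:max} gives $u(x_1)\le f(p)$ and $u(x_n)\le f(q)$. This settles the case $n=2$. For $n=3$ the point $x_2$ falls under case (2), and with the notation above it remains to show that
\begin{equation} \label{eq:two}
\lambda-v\le\big(u(y_1)-v\big)+\big(u(y_2)-v\big).
\end{equation}
The intervals $J_1\coloneqq[\alpha,2y_1-\alpha]$ and $J_2\coloneqq[2y_2-\beta,\beta]$ are contained in $I$ and centered at $y_1$ and $y_2$, so the averages of $f$ over them are smaller than $\lambda$. They cover $I$. Indeed, otherwise they would be disjoint and the rest of $I$ would lie in $[y_1,y_2]$, where $f\le u\le\lambda$, so the average over $I$ would be smaller than $\lambda$. Since $\lambda>f(x_2)\ge v$, we have $f\ge v$ on $I$, and
\[
|I|(\lambda-v)=\int_I(f-v)\le\sum_{j=1}^2\int_{J_j}(f-v)\le|I|\sum_{j=1}^2\big(u(y_j)-v\big).
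\]
This is \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let now $f\in\BV(\RR)$ be nonnegative. In case (i) we may assume $\inf f=0$, since subtracting the infimum from $f$ changes neither side of \eqref{eq:conj}. Given a finite set $X$ and $\varepsilon>0$, take $h$ from Lemma~\ref{L:approx}.

In case (i), we apply \eqref{eq:split} and Proposition~\ref{P:peaks} to $h$ and then use Lemma~\ref{L:approx}(a). This gives
\[
\Var(Mh)+\frac12|h(\infty)-h(-\infty)|\le2\Sigma(h)-h(-\infty)-h(\infty)\le\Var(f)+3\varepsilon.
\]
In case (ii), the quantity $\Var(h)+h(-\infty)+h(\infty)$ equals $2\Sigma(h)$ if $h$ has one peak, and $2(h(p)+h(q)-\min_{[p,q]}h)$ if it has two peaks $p<q$. Hence \eqref{eq:split} and Propositions~\ref{P:peaks} and~\ref{P:two} give
\[
\Var(Mh)+\frac12|h(\infty)-h(-\infty)|\le\Var(h)\le\Var(f)+\varepsilon.
\]
In both cases we let $\varepsilon\to0$ to bound the variation of $Mf$ over $X$, and then take the supremum over $X$.
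\end{proof}

\section{Further comments} \label{S5}

We close by comparing Theorem~\ref{T2} with the earlier sharp results, by showing that it can be almost an equality in a nontrivial way, and by indicating what separates Theorem~\ref{T1} from Conjecture~\ref{conj}.

The functions in \cite[Theorem~1.1]{HKS} are step functions with consecutive values $\alpha_0,\alpha_1,\dots,\alpha_{K+1}$, where $\alpha_k\alpha_{k+1}=0$ for $1\le k\le K-1$. An interval on which $|f|>\inf|f|$ meets at most two of the steps, so $|f|$ is monotone on it and condition (i) holds. Next, let $f\in\BV(\RR)$ be nonnegative with $f(x)\in\{0,Mf(x)\}$ almost everywhere, as in \cite[Theorem~1.2]{BW}. Replacing $f(x)$ by the smaller of its one-sided limits makes $f$ lower semicontinuous, keeps $Mf$, and does not increase $\Var(f)$. On each component of the open set $\{f>0\}$ we have $f\ge A_rf$ almost everywhere for all $r>0$. So $f''\le0$ there in the sense of distributions, $f$ is concave on the component, and (i) holds again. Concavity is also observed in \cite{BW}, and on $\ZZ$ it is immediate from $F(n)=MF(n)$. Finally, the function $\ind{[-2,-1)\cup[1,2)}+10^6\,\ind{[-2,2)}$ from \cite[Section~4]{HKS} satisfies (ii).

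The constants $1$ and $\frac12$ in Theorem~\ref{T2} are optimal, as the unimodal examples in \cite[Section~4]{HKS} show. One can also come close to equality while $Mf$ has an additional local maximum of fixed size. For $0<\varepsilon<\frac14$ let
\[
f_\varepsilon\coloneqq\varepsilon^{-1}\big(2\cdot\ind{[-1,1]}+\ind{[-1,-1+\varepsilon]}+\ind{[1-\varepsilon,1]}\big).
\]
Then $\Var(f_\varepsilon)=8/\varepsilon$, $Mf_\varepsilon=3/\varepsilon$ inside the two short intervals, and $Mf_\varepsilon(0)\ge2/\varepsilon+1$. The integral of $f_\varepsilon-2/\varepsilon$ over $[\varepsilon-r,\varepsilon+r]$ is zero for $r\le1-2\varepsilon$, at most $1$ for $r\le1$, and nonpositive for $r\ge1$. Thus $Mf_\varepsilon(\pm\varepsilon)\le2/\varepsilon+1/(2-4\varepsilon)$, and
\[
0\le\Var(f_\varepsilon)-\Var(Mf_\varepsilon)\le\frac{4\varepsilon}{1-2\varepsilon}.
\]
Here $M$ raises the bottom of the valley by about $\frac12$ and creates a new bump of height about $\frac12$ at the origin. In the limit the two effects cancel exactly.

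This example also shows where Theorem~\ref{T1} loses. Its proof bounds the new oscillation of $Mf$ by the full depth of the valleys of $f$, which is $1/\varepsilon$ for $f_\varepsilon$, and gives no credit for the amount by which $M$ fills them. A proof of Conjecture~\ref{conj} has to balance the new oscillation against this filling with no loss. We have achieved this only under the assumptions of Theorem~\ref{T2}.

\end{document}
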